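\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{All knots and links in one rational electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every link is known to occur as a set of closed field lines of some null solution of Maxwell's equations. We prove that one solution suffices: there is a nowhere vanishing null field of finite energy, rational in space and time, that contains every link for all time, with every division of its components into electric and magnetic lines. Such fields approximate the Hopfion in the H\"older norm of exponent $\gamma$ if and only if $\gamma<1$. Rational fields that contain all links in this sense are dense in the energy norm among Bateman fields of Hopf type.
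\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An electromagnetic field $\mathbf{F}=\mathbf{E}+\rmi\mathbf{B}$ is called null if $\mathbf{E}$ and $\mathbf{B}$ are orthogonal and of equal length. Null solutions of Maxwell's equations are the main source of knotted field lines that survive the time evolution. A construction of Bateman \cite{bateman}, recalled in Section \ref{sec:bateman}, assigns such a solution $\mathbf{F}_h$ to every function $h$ that is smooth on the closed unit ball of $\C^2$ and holomorphic inside. These are the \textit{Bateman fields of Hopf type}. The choice $h=1$ gives the Hopfion studied by Ra\~nada \cite{ranada}, and monomials give the torus links of Kedia et al.\ \cite{kedia}.

A \textit{coloured link} is a link $L=L_1\cup\dots\cup L_n$ together with a subset $I\subset\{1,\dots,n\}$. We say that $\mathbf{F}$ \textit{contains} it if there is a link, moving smoothly and ambient isotopic to $L$ at all times, whose components with $i\in I$ are closed electric lines and whose other components are closed magnetic lines. Bode \cite{bode} proved that every coloured link is contained in some $\mathbf{F}_h$. Bode and Peralta-Salas \cite{bps} showed that this field can be taken to be nowhere vanishing, and they found a single null field containing all positive torus knots. For general links these results use a different function $h$ for each link, obtained from an interpolation theorem. It is pointed out as an open problem in \cite{bodett} whether every link type can be obtained from a polynomial $h$.

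We show that one polynomial serves for all links. Call a field \textit{universal} if it contains every coloured link.

\begin{theorem}\label{thm:main}
There is a polynomial $h$ without zeros on the closed unit ball such that $\mathbf{F}_h$ is universal. This field is a nowhere vanishing null solution of Maxwell's equations in free space, it has finite energy, and its components are rational functions of space and time. Every coloured link is formed by hyperbolic closed field lines.
\end{theorem}

All closed field lines of the Hopfion are unknotted. We determine the exact H\"older regularity in which it can be approximated by universal fields.

\begin{theorem}\label{thm:sharp}
For every $\gamma\in(0,1)$ the polynomial in Theorem \ref{thm:main} can be chosen with $\|h-1\|_{C^{0,\gamma}(S^3)}$ arbitrarily small. On the other hand, if $\|h-1\|_{C^{0,1}(S^3)}$ is sufficiently small, then any two closed electric lines of $\mathbf{F}_h$ have non-zero linking number, so that $\mathbf{F}_h$ is not universal.
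\end{theorem}

Universal fields are also abundant. Let $\mathcal{S}$ be the Fr\'echet space, with the $C^\infty$-topology, of those $h$ that vanish to infinite order at $(1,0)$. The corresponding fields decrease rapidly at spatial infinity.

\begin{theorem}\label{thm:dense}
\textup{(i)} Every Bateman field of Hopf type is a limit in the energy norm of universal fields $\mathbf{F}_h$ with polynomial $h$.

\textup{(ii)} The field $\mathbf{F}_h$ is universal for all $h$ in a dense $G_\delta$-subset of $\mathcal{S}$.
\end{theorem}

The first flows whose closed orbits include all links are due to Ghrist \cite{ghrist}; see also \cite{gh}, and \cite{eg} for Reeb and Beltrami fields. From this work we borrow the idea of a chain of unknotted, untwisted saddle orbits that twist passing strands in alternating senses. The second half of Theorem \ref{thm:sharp} is an instance of the right-handedness phenomenon of Ghys \cite{ghys}, of which we include a direct proof.

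Two difficulties are particular to our setting. Firstly, both flows have to come from one holomorphic function. Secondly, an electric and a magnetic universal template that are disjoint never carry all coloured links (see Section \ref{sec:disc}). We therefore make an electric horseshoe touch a magnetic one, and we create all the linking between the two colours next to two points of contact.

Section \ref{sec:background} collects the facts on links and on Bateman fields that we need. Section \ref{sec:horseshoe} describes the horseshoe, and Section \ref{sec:two} the interaction of two copies of it. In Section \ref{sec:proof} we realise this configuration in a Bateman field and prove the theorems. Section \ref{sec:disc} concerns stability and open questions.

\section{Mathematical background}\label{sec:background}

\subsection{Marked links and braids}\label{sec:knots}

A \textit{ladder} with $k$ rungs on an oriented link $L\subset S^3$ is an embedded rectangle $[-1,1]\times[0,k+1]$ that meets $L$ exactly in the rungs $[-1,1]\times\{i\}$, $i=1,\dots,k$, all oriented by the first coordinate. A link with a ladder is a \textit{marked link}.

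Take two marked links with $k$ rungs each, and $k$ signs. Place the links on opposite sides of a plane, with the ladders facing each other, the rungs parallel and equally oriented, and nothing between the ladders. For each $i$, hook the two $i$th rungs together by a clasp whose two crossings have the $i$th sign. We call the resulting coloured link a \textit{clasp sum}. It depends only on the signs and on the isotopy classes of the marked links, since an equivalence of marked links can be taken to be the identity on a ball around the ladder.

\begin{lemma}\label{lem:clasp}
Every coloured link in which both colours occur is a clasp sum with $k\geq1$.
\end{lemma}
\textit{Proof}: Orient the link and choose a diagram in which the second colour passes over the first at least once. Lift the first colour above the plane of the diagram and push the second below it. At each crossing where the second colour was on top there remain two fingers that are hooked together. Turn the fingers so that their tips are parallel and equally oriented, and arrange these clasps in a row by an isotopy of the plane. The tips are then the rungs of two ladders. \qed

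We number the strands of a braid from the left and write $\Delta_n$ for the positive half twist on $n$ strands. A positive (negative) \textit{permutation braid} is a braid with a diagram in which all crossings are positive (negative) and any two strands cross at most once. The trivial braid is both. The \textit{standard ladder} on a closed braid lies flat across the first $k$ strands at the beginning of the braid.

\begin{lemma}\label{lem:five}
Every marked link is the closure, with the standard ladder, of a product of five permutation braids.
\end{lemma}
\textit{Proof}: Shrink the ladder and lay it flat in a diagram, with its rungs running positively around the origin. Alexander's braiding procedure \cite{alexander} only moves arcs that run the wrong way, and it can avoid the small ladder. After a conjugation we obtain the closure of a braid $g_1\cdots g_l$ on $n$ strands with the standard ladder, where each $g_i$ is an Artin generator, the inverse of one, or trivial.

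The closure of the $l$-strand braid $\sigma_1\cdots\sigma_{l-1}$ is an unknot of writhe $l-1$. Replacing each strand by $n$ parallel copies gives a positive permutation braid. Number its $l$ blocks of initial points in their order along the unknot, starting with the leftmost. Insert $g_i\Delta_n^{-2}$ in front of the $i$th block for $i<l$, and $g_l$ in front of the last. The twists cancel the writhe, so the closure is the given marked link. The inserted $g_i$ together form a product of a positive and a negative permutation braid, and the inserted twists form a product of two negative ones. \qed

\subsection{Bateman's construction}\label{sec:bateman}

For $\xi\in\R^3$ and $t\in\R$ let
\[
\alpha=\frac{|\xi|^2-t^2-1+2\rmi\xi_3}{|\xi|^2-(t-\rmi)^2},\qquad
\beta=\frac{2(\xi_1-\rmi\xi_2)}{|\xi|^2-(t-\rmi)^2},\qquad
\mathbf{F}_h=h(\alpha,\beta)\nabla\alpha\times\nabla\beta .
\]
Then $\mathbf{F}_h$ is a null solution of Maxwell's equations, and $\varphi_t=(\alpha,\beta)(\cdot,t)$ is a diffeomorphism from $\R^3$ to $S^3\setminus\{(1,0)\}$ for every $t$ \cite{kedia,bode,bps}. The map $\varphi_0$ is conformal with a bounded conformal factor, so the energy satisfies
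\begin{equation}\label{eq:energy}
\int_{\R^3}|\mathbf{F}_h|^2\leq C\int_{S^3}|h|^2 .
\end{equation}

The flux form of $\mathbf{F}_h$ at time $t$ is $\varphi_t^*(h\,\rmd z_1\wedge\rmd z_2)$. On $S^3$, away from the zeros of $h$, the kernels of the real and the imaginary part of $h\,\rmd z_1\wedge\rmd z_2$ are spanned by
\[
E_h=\bar h\,v\quad\text{and}\quad B_h=\rmi\bar h\,v,\qquad\text{where }v(z)=(-\bar z_2,\bar z_1).
\]
Hence the electric and magnetic lines at time $t$ are the preimages under $\varphi_t$ of the orbits of the time-independent fields $E_h$ and $B_h$. The class of all coloured links is closed under mirror images. To prove that $\mathbf{F}_h$ is universal it therefore suffices to find all coloured links among the closed orbits of $E_h$ and $B_h$ that avoid $(1,0)$.

The field $v$ is invariant under $SU(2)$. The map $\iota(z_1,z_2)=(z_1,\rmi z_2)$ satisfies $\iota_*v=\rmi v$, so that
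\begin{equation}\label{eq:iota}
B_h=\iota_*E_{h\circ\iota}.
\end{equation}

\section{A horseshoe with all marked links}\label{sec:horseshoe}

\subsection{The model}

We write $Z=(u,s)$ for points of $\R^2$, with $u$ horizontal and $s$ vertical. Let $m=53$ and define points $c_j=(u_j,s_j)$, with indices modulo $m$, by
\[
c_1=(0,m),\qquad c_j=\bigl(m+1-j,\ m+(-1)^jj\bigr)\quad(2\leq j\leq m).
\]
The $u_j$ are distinct integers in $[0,2m]$, and so are the $s_j$. Fix a number $K$ that is large compared with $m$, and put
\[
\lambda=K^2,\qquad A=\operatorname{diag}(\lambda,\lambda^{-1}),\qquad
P=[-4m/\lambda,4m/\lambda]\times[-4m,4m],\qquad P_j=c_j+P .
\]
With the orthogonal vectors $\nu_1=(1,1/K)$ and $\nu_2=(1,-K)$ and with $\mu=(K^2-1)/(K^2+1)$, the matrix $A$ is a product of two shears,
\[
A=(1+\mu\,\nu_1\nu_2^T)(1+\mu\,\nu_2\nu_1^T).
\]
The intervals $\nu_1\cdot P_j=u_j+O(m/K)$ are disjoint, and so are the intervals $\nu_2\cdot(c_j+AP)=-Ks_j+O(m)$. Choose smooth compactly supported functions $f_1$ and $f_2$ such that $f_i(q)=\mu(q-\nu_i\cdot c_j)$ on the $j$th interval of the $i$th family. Let $\theta_1=4\pi/3$ and $\theta_2=5\pi/3$, and let $\chi_i\geq0$ be a smooth function on $\R/2\pi\mathbb{Z}$ with integral $1$, supported within distance $1/4$ of $\theta_i$. The \textit{model} is the periodic system
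\begin{equation}\label{eq:model}
\frac{\rmd Z}{\rmd\theta}=\chi_1(\theta)f_1(\nu_1\cdot Z)\,\nu_2+\chi_2(\theta)f_2(\nu_2\cdot Z)\,\nu_1 .
\end{equation}
Write $\Phi^0_\theta$ for its flow from $0$ to $\theta$. It is the identity for $-1/2\leq\theta\leq\pi+1/2$, and
\[
\Phi^0_{2\pi}(Z)=c_j+A(Z-c_j)\qquad\text{for }Z\in P_j .
\]
The image of each $P_j$ crosses every $P_i$, so this is an affine horseshoe with $m$ branches.

Fix a disc $D_0$ containing the squares $c_j+[-4m,4m]^2$, and a disc $D$ whose interior contains all $\Phi^0_\theta(D_0)$. We call a smooth $2\pi$-periodic system on $D$ \textit{$\delta$-close} if, after a reparametrisation of $\theta$ supported in $(\pi+1/2,2\pi-1/2)$, its flow satisfies
\[
\|\Phi_\theta-\Phi^0_\theta\|_{C^2(D_0)}<\delta\qquad\text{for }-1/2\leq\theta\leq2\pi .
\]

We use the following standard facts about the return map $\Phi=\Phi_{2\pi}$ for small $\delta$ \cite{pt}. For every \textit{itinerary} $\omega\in\{1,\dots,m\}^{\mathbb{Z}}$ there is a unique point $Z(\omega)$ with $\Phi^i(Z(\omega))\in P_{\omega_i}$ for all $i$. These points form a hyperbolic set, depend continuously on the system, and are within $O(\delta)$ of their values in the model, which are
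\begin{equation}\label{eq:coding}
u=(1-\lambda^{-1})\sum_{i\geq0}\lambda^{-i}u_{\omega_i},\qquad
s=(1-\lambda^{-1})\sum_{i\geq0}\lambda^{-i}s_{\omega_{-i-1}} .
\end{equation}
Points with the same future $(\omega_i)_{i\geq0}$ lie on a stable curve, which is a graph over $s$ of slope $O(\delta)$. The map $\Phi$ contracts these curves by factors between $1/(2\lambda)$ and $2/\lambda$ and preserves the direction of $s$. The derivative of any iterate of $\Phi$ varies along such a curve by a factor of at most $2$. The same holds for pasts, unstable curves, $u$ and $\Phi^{-1}$.

Let $\omega^*$ be the itinerary with $\omega_i^*=m$ for $i<0$ and $\omega_i^*=1$ for $i\geq0$. It describes a heteroclinic orbit, and in the model $Z(\omega^*)=0$. We set
\[
\zeta(\omega)=Z(\omega)-Z(\omega^*).
\]
An itinerary has \textit{type} $(n,n')$ if it is of the form $\dots(m-1)\,m^n.\,1^{n'}\,2\dots$, where exponents denote repetition and the dot precedes $\omega_0$.

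\begin{lemma}\label{lem:zeta}
For small $\delta$, every $\delta$-close system has the following properties.

\textup{(a)} If $\omega$ has type $(n,n')$, then $\zeta(\omega)$ is within an angle $O(\delta)$ of the quadrant $u,s\geq0$, and
\[
(2\lambda)^{-\min(n,n')}\leq|\zeta(\omega)|\leq6m(2/\lambda)^{\min(n,n')}.
\]

\textup{(b)} For every small $r>0$ there is an $n$, tending to infinity as $r\to0$, such that for all sufficiently large $n'$ and all $\omega$ of type $(n,n')$ the vector $\zeta(\omega)$ is within an angle $O(\delta)$ of the positive $s$-axis and satisfies $r\leq|\zeta(\omega)|\leq100\lambda r$. The same holds for the positive $u$-axis with the roles of $n$ and $n'$ exchanged.
\end{lemma}
\textit{Proof}: Let $\omega^-$ have the past of $\omega$ and the future of $\omega^*$. Then $\zeta(\omega)$ is the sum of the chord $Z(\omega^-)-Z(\omega^*)$ of a stable curve and the chord $Z(\omega)-Z(\omega^-)$ of an unstable curve. The map $\Phi^{-n}$ takes the ends of the first chord to points on one stable curve with $s$-coordinates close to $s_{m-1}=2m-1$ and $s_m=0$. The map $\Phi^{n'}$ takes the ends of the second to points on one unstable curve with $u$-coordinates close to $u_2=m-1$ and $u_1=0$. So the chords point almost along the positive $s$-axis and the positive $u$-axis, and the bounds on the contraction give (a).

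Let $\varrho_n$ be the stable contraction factor of $\Phi^n$ at $\Phi^{-n}(Z(\omega^*))$. The length of the first chord is within a factor $3$ of $2m\varrho_n$, and $\varrho_{n+1}\geq\varrho_n/(2\lambda)$. For the largest $n$ with $m\varrho_n\geq3r$ this length lies between $2r$ and $36\lambda r$. The second chord tends to zero as $n'\to\infty$. This proves the first half of (b), and the second is symmetric. \qed

\subsection{The closed orbits}

Embed the solid torus $(\R/2\pi\mathbb{Z})\times D$ in $S^3$ so that the circles $Z=\text{const}$ are unknotted and have linking number zero with each other. We call pairs $(n_i,n_i')$, $i=1,\dots,N$, \textit{admissible} if all entries are at least $n_0$ and
\[
\min(n_i,n_i')\geq2\max(n_{i+1},n_{i+1}')\qquad(1\leq i<N).
\]
Here $n_0$ is a large constant. If $\omega^i$ has type $(n_i,n_i')$, then Lemma \ref{lem:zeta} gives
\begin{equation}\label{eq:sparse}
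|\zeta(\omega^i)|\leq6m(8/\lambda)^{n_0}|\zeta(\omega^{i+1})| .
\end{equation}

\begin{proposition}\label{prop:marked}
For small $\delta$ and large $n_0$ the following holds. For every marked link with $k$ rungs there is an $N\geq k$ such that, for all admissible pairs $(n_i,n_i')$, $i=1,\dots,N$, there is a finite shift-invariant set $\Omega$ of itineraries with these properties.

\textup{(a)} Exactly $N$ elements $\omega^1,\dots,\omega^N$ of $\Omega$ satisfy $(\omega_{-1},\omega_0)=(m,1)$, and $\omega^i$ has type $(n_i,n_i')$.

\textup{(b)} In every $\delta$-close system the closed orbits given by $\Omega$ form the given marked link. The ladder is obtained by flowing the polygonal arc through $Z(\omega^1),\dots,Z(\omega^k)$, slightly prolonged, for a short time.
\end{proposition}
\textit{Proof}: \textit{Step 1: The itineraries.} Divide the indices $1,\dots,m$ into the pair $(1,2)$ and the $17$ triples $(3,4,5),\dots,(51,52,53)$. For each index $j$ and each \textit{rank} $i\in\{1,\dots,N\}$ define a length $n_{j,i}$. It is $n_i'$ for both members of the pair, and it is $n_i$, $2n_i$, $n_i$ for the three members of each triple.

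Given permutations $\pi_1,\dots,\pi_m$ of the ranks, let the block $j^{n_{j,i}}$ be followed by the block of the symbol $j+1$ that has rank $\pi_j(i)$. This produces finitely many cyclic words, which use each block once. They define $\Omega$. The $17$ permutations $\pi_2,\pi_5,\dots,\pi_{50}$ will be chosen in Step 5, and all the others are the identity. Then (a) holds.

\textit{Step 2: Reduction to linear flows.} By \eqref{eq:coding}, the points of the model with $(\omega_{-1},\omega_0)\neq(m,1)$ satisfy
\begin{equation}\label{eq:far}
u,s\geq0,\qquad 1/2\leq|Z|\leq3m .
\end{equation}
Interpolate linearly between $\Phi_\theta$ and $\Phi^0_\theta$. The intermediate maps are embeddings of $D_0$, and the continuation of the periodic points is an isotopy of closed braids. By Lemma \ref{lem:zeta}(a), \eqref{eq:sparse} and \eqref{eq:far}, the function $u+s$ increases along the polygonal arc and is larger at all other points of $Z(\Omega)$, at every stage. So the ladder is carried along, and it suffices to treat the model.

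During one period of the model, a point $Z\in P_j$ moves as $c_j+Q_\tau(Z-c_j)$, $0\leq\tau\leq1$. Here $Q_\tau$ runs through
\[
\begin{pmatrix}1+b&b/K\\-bK&1-b\end{pmatrix}\ \text{ for }\tau\leq\tfrac12,
\qquad
\begin{pmatrix}(1-b)K^2&b/K\\-bK&(1+b)/K^2\end{pmatrix}\ \text{ for }\tau\geq\tfrac12,
\]
with $b$ going from $0$ to $\mu$ and back. Any convex combination of $Q_\tau$ and $A^\tau$ is invertible, because of the signs of its entries. It maps $P$ into $|u|=O(m/K)$ if $\tau\leq1/2$ and into $|s|=O(m/K)$ if $\tau\geq1/2$. Thus no two strands collide as we deform $Q_\tau$ to $A^\tau$. We may therefore assume that the motion is $c_j+A^\tau(Z-c_j)$, and use $\tau\in\R/\mathbb{Z}$ as the circle coordinate.

\textit{Step 3: A diagram.} Let $d_j=(u_{j+1},s_j)$, so that $d_m=0$, and let $\Pi$ be the closed polygon $c_1d_1c_2d_2\dots c_md_m$. It reaches each $c_j$ vertically and leaves it horizontally. The following facts are read off from the coordinates.
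\begin{itemize}
\item At $c_j$ the polygon turns right for odd $j$ and left for even $j$. The same holds at $d_j$ for $j\geq2$.
\item Its only crossings are those of the horizontal edge $c_1d_1$ with the vertical edges ending at $c_3,\dots,c_m$. These point alternately down and up.
\item The rays that prolong the vertical edges beyond the points $c_j$ miss $\Pi$ and each other.
\end{itemize}

The part of an orbit that belongs to a block $j^n$ projects to an arc of a hyperbola
\[
|u-u_j|\,|s-s_j|=(1+o(1))\,|u_{j+1}-u_j|\,|s_{j-1}-s_j|\,\lambda^{-n},
\]
where $o(1)$ refers to $n_0\to\infty$. This arc follows $d_{j-1}c_jd_j$ closely. The $N$ arcs at $c_j$ are therefore disjoint and nested, with rank $1$ on the outer side of the turn. Outside the discs of radius $1/4$ about the $c_j$ we have $0\leq\tau<1/4$ along vertical edges and $-1/4<\tau\leq0$ along horizontal edges, as $\lambda$ is large. Outside these discs we thus have an ordinary link diagram with height $\tau$. It consists of $N$ strands following $\Pi$, and vertical strands pass over horizontal ones.

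Near $d_j$ the two families of hyperbolas form a coordinate grid, and each strand turns once from one family into the other. Two strands cross at most once there. We obtain a permutation braid, which can be made arbitrary by the choice of $\pi_j$, except that its sign is determined by the direction of the turn at $d_j$. Left and right turns give opposite signs.

\textit{Step 4: The spirals.} Inside the disc about $c_j$, the strand of rank $i$ winds $n_{j,i}$ times around the $\tau$-circle. Choose a thin band in $D$ that crosses the $N$ arcs there and then follows the ray from $c_j$ to $\partial D$. As the projected arcs are disjoint, we can move all of the winding into this band. The circles $\{Z\}\times\R/\mathbb{Z}$ with $Z\in\partial D$ bound meridian discs of the complementary solid torus. Adding these discs to $(\text{band})\times\R/\mathbb{Z}$ gives a solid cylinder. The cylinders for different $j$ are disjoint, and they miss the ladder and all other parts of the link.

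In its cylinder, the strand of rank $i$ is a helix with $n_{j,i}$ turns on the $i$th of $N$ concentric tubes, counted from the axis. These helices form the braid
\begin{equation}\label{eq:spiral}
\Bigl(\prod_{i=1}^N\Delta_i^{2(n_{j,i}-n_{j,i+1})}\Bigr)^{\pm1},\qquad n_{j,N+1}=0,
\end{equation}
where $\Delta_i^2$ is the full twist on the strands of ranks $1,\dots,i$. The factors commute. An isotopy inside the cylinder moves this braid into the region $|\tau|<1/4$, where it becomes part of the diagram. A reflection of the plane exchanges left and right turns, so the sign in \eqref{eq:spiral} is opposite for odd and even $j$.

\textit{Step 5: Cancellation.} Suppose that $j$ and $j+1$ lie in the pair or in the same triple. The outer side changes from $c_j$ to $c_{j+1}$, while the ranks are preserved. So the braid at $d_j$ is a half twist $\Delta_N^{\pm1}$ of the whole ribbon, and the braids \eqref{eq:spiral} slide through it. By the choice of the lengths they cancel in the pair and in each triple. The two half twists in a triple have opposite signs and cancel as well. At $d_m$ there is no crossing, since $\Pi$ turns right at both $c_m$ and $c_1$. The ladder lies flat there across the $k$ leftmost strands.

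Finally, the edge $c_1d_1$ is the lower one at every crossing of $\Pi$, so $\Pi$ is a diagram of the unknot, with writhe $\pm1$. Our marked link is therefore the closure, with the standard ladder, of
\[
\Delta_N^{d}\,b_1b_2\cdots b_{17}.
\]
Here $d$ is a fixed integer with $|d|\leq3$, which accounts for the writhe and the half twist at $d_1$. The $b_i$ are the braids at $d_2,d_5,\dots,d_{50}$, which are arbitrary permutation braids of alternating signs. Let $b$ be the braid from Lemma \ref{lem:five} and let $N$ be its number of strands. Then $\Delta_N^{-d}b$ is a product of at most eight permutation braids. After inserting trivial factors it has the form $b_1\cdots b_{17}$. \qed

\section{Two horseshoes that touch}\label{sec:two}

Write $z=x+\rmi y$ with $x,y\in\R^2$. Let $\mathbf{n}(\theta)=(\cos\theta,\sin\theta)$, and let $J$ be the rotation of $\R^2$ by $\pi/2$. The great circle $z=\mathbf{n}(\theta)$ is an orbit of $v$, and its image under $\iota$ is an orbit of $\rmi v$. Both lie in the sphere $\Sigma=S^3\cap\{y_1=0\}$, where they cross at $\theta=0$ and $\theta=\pi$. We write $\mathrm{pr}$ for the nearest point projection to $\Sigma$, and we place one horseshoe around each circle.

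The coordinates on the two tubes are chosen with a view to Section \ref{sec:proof}. Put $\eta=1/(1000\lambda)$. Choose a smooth function $\phi$ with $\phi'>0$, $\phi(\theta+2\pi)=\phi(\theta)+2\pi$, $\phi'(0)=\phi'(\pi)=1$ and
\[
\phi(0)=\tfrac\pi2-\eta,\quad\phi(\pi)=\pi+\eta,\quad
\phi(\theta_1)=\pi+\arctan\tfrac1K,\quad\phi(\theta_2)=\tfrac{3\pi}2+\arctan\tfrac1K .
\]
The curve $e=(\cos\phi,\sin\phi)/\sqrt{\phi'}$ satisfies $\det(e,e')=1$, and $e(\theta_i)$ is a multiple of $\nu_i$. Define
\begin{equation}\label{eq:tube}
\begin{gathered}
M(\theta)Z=(Z\cdot e)\,\mathbf{n}+\tfrac12(Z\cdot e')\,J\mathbf{n},\\
T_\eps(\theta,Z)=\sqrt{1-|y|^2}\,\mathbf{n}(\theta)+\rmi y,\qquad\text{where }y=\eps M(\theta)Z .
\end{gathered}
\end{equation}
On this tube $y_1=\eps\,\ell_\theta\cdot Z$, where $\ell_\theta=e\cos\theta-\frac12e'\sin\theta$ is the first row of $M$. In particular,
\begin{equation}\label{eq:ell}
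\ell_0=(\sin\eta,\cos\eta),\qquad\ell_\pi=(\cos\eta,\sin\eta).
\end{equation}
A continuous argument of $\ell_\theta$ equals $\phi(\theta)-\theta$ at $\theta=0,\pi,2\pi$. So $M$ is a contractible loop in $GL_2^+(\R)$. As the circles $y=\text{const}$ are unlinked, $T_\eps$ is an embedding of the kind required in Proposition \ref{prop:marked}.

The same computation shows that the path $\ell_\theta$, $0\leq\theta\leq\pi$, is homotopic relative to its ends to a path in the open positive quadrant. We can thus deform $M$, on a compact part of $(0,\pi)$, to a loop $\tilde M$ whose first row $\tilde\ell_\theta$ has positive entries on an interval $\Theta=[-\theta_0,\pi+\theta_0]$ with $0<\theta_0<1/2$. Choose $c_-,c_+>0$ such that
\[
2c_-|Z|\leq\tilde\ell_\theta\cdot Z\leq\tfrac12c_+|Z|\qquad\text{for }\theta\in\Theta\text{ and }u,s\geq0,
\]
and put $R=20mc_+/c_-$.

Now consider two periodic systems $\rmd Z/\rmd\theta=V(\theta,Z)$ and $\rmd Z/\rmd\theta=V'(\theta,Z)$. We embed the first by $T_\eps$ and the second by $\iota\circ T_{R\eps}$. We call them a \textit{$\delta$-pair} if both are $\delta$-close and
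\[
\eps(1+|V|+|V'|)<\delta\qquad\text{on }\Theta\times D.
\]
By an \textit{arc} we mean the part over $\Theta$ of an orbit through a point $Z(\omega)$. Arcs are $O(\delta)$-close in $C^1$ to the great circles. Hence the projections of an arc of the first system and an arc of the second cross exactly twice, near $\theta=0$ and near $\theta=\pi$. Let $\Gamma$ and $\Gamma'$ be the two arcs with itinerary $\omega^*$. The \textit{gap} of the pair is the vector in $\R^2$ whose entries are the differences $y_1(\Gamma)-y_1(\Gamma')$ at their two crossings. It vanishes if and only if $\Gamma$ and $\Gamma'$ intersect twice.

\begin{proposition}\label{prop:pair}
There is a $\delta>0$ such that for every $\delta$-pair with zero gap, every coloured link is formed by disjoint hyperbolic closed orbits, with one system for each colour.
\end{proposition}
\textit{Proof}: Since components can be discarded, we may assume that both colours occur. By Lemma \ref{lem:clasp} we have to realise a given clasp sum with $k$ clasps. The deformation from $M$ to $\tilde M$ moves each tube in the complement of the other, so we may use $\tilde M$.

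Along $\Gamma$ and $\Gamma'$ the function $y_1$ and its derivative are $O(\delta)$. The two projections cross almost orthogonally, and the values of $y_1$ agree at the crossings. Hence there is a function $\rho_0$ on $\Sigma$ with $C^1$-norm $O(\delta)$ such that the \textit{height} $\rho=y_1-\rho_0\circ\mathrm{pr}$ vanishes on $\Gamma\cup\Gamma'$. We use $(\mathrm{pr},\rho)$ as coordinates near $\Sigma$.

For $\theta\in\Theta$ the map $\Phi_\theta$ is within $\delta$ of the identity in $C^1$. By the mean value theorem, the height along the arc of the first system with itinerary $\omega$ is
\begin{equation}\label{eq:height}
\rho=\eps\bigl(\tilde\ell_\theta\cdot\zeta(\omega)+O(\delta)|\zeta(\omega)|\bigr).
\end{equation}
For the second system the same holds with $R\zeta'(\omega)$ in place of $\zeta(\omega)$, where $\zeta'$ is defined like $\zeta$. We take $\delta$ small compared with $\eta$ and $c_-$.

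Apply Proposition \ref{prop:marked} to the two marked links, one in each system. The arcs given by the itineraries $\omega^i$ are called \textit{near}, and \textit{marked} if $i\leq k$. The remaining arcs of the two links are called \textit{far}. By Lemma \ref{lem:zeta}(a), \eqref{eq:far} and \eqref{eq:height}, each arc of the first link stays between the heights $\eps c_-|\zeta|$ and $\eps c_+|\zeta|$, and similarly for the second. By the choice of $R$, the far arcs of the second link lie above all arcs of the first.

We are still free to choose the admissible pairs, and we do so from the top down. First fix the pairs of the unmarked near arcs of the first link. Then choose those of the second link so large that its unmarked near arcs lie below all unmarked arcs of the first link. Next, for $i=k,k-1,\dots,1$, take a very small $r>0$ and use Lemma \ref{lem:zeta}(b) to choose the $i$th pairs of both links such that
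\[
r\leq|\zeta|\leq100\lambda r,\qquad r\leq R|\zeta'|\leq100\lambda r,
\]
with one of the two vectors almost along the $s$-axis and the other almost along the $u$-axis. For small $r$ the pairs remain admissible, and both arcs lie in a layer of heights below all previous arcs.

By \eqref{eq:ell} and \eqref{eq:height}, the arc whose vector is almost along the $s$-axis has height at least $\eps r/2$ at the crossing near $\theta=0$. At the crossing near $\theta=\pi$ its height is at most $2\eta\cdot100\lambda\eps r=\eps r/5$. For the other arc these bounds are exchanged. So each of the two arcs passes once over the other, and they form a clasp inside their layer. Exchanging the roles of the two axes changes both crossings, so we can give this clasp the required sign.

The projections of the two links meet only in a small neighbourhood $U\subset\Sigma$ of the lune bounded by the half circles $0\leq\theta\leq\pi$. Over $U$ the links consist of parts of the arcs just described, stacked in disjoint layers. The lowest $k$ layers contain one clasp each, and each higher layer contains only one colour. In particular, the links are disjoint.

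Pull the first link back across the lune at constant height, until the two projections are disjoint. In the higher layers this is an isotopy, and in each of the lowest $k$ layers it undoes the clasp. The result is a split union in which the marked arcs face each other as the equally oriented rungs of two ladders, with nothing between them. These ladders are monotone in $\rho$ and lie below all unmarked arcs. The same is true of the ladders in Proposition \ref{prop:marked}(b) when $n_0$ is large, so the two choices are isotopic. The original coloured link is therefore the required clasp sum. \qed

\section{The proof of the theorems}\label{sec:proof}

Fix $\delta$ as in Proposition \ref{prop:pair}, and let $\mathcal{K}\subset S^3$ be the union of the two tubes.

\begin{proposition}\label{prop:family}
There are a closed disc $\mathcal{A}\subset\R^2$ and a constant $C$ such that for every small $\eps$ there is a continuous family of polynomials $h_a$, $a\in\mathcal{A}$, of bounded degree, with the following properties.

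\textup{(a)} On the closed unit ball, $|h_a-1|\leq C\eps$ and $|\nabla h_a|\leq C$.

\textup{(b)} Every continuous family that is sufficiently close to $(h_a)$ in $C^2(\mathcal{K})$, uniformly in $a$, has a member $h$ for which the hyperbolic closed orbits of $E_h$ and $B_h$ in $\mathcal{K}$ form all coloured links.
\end{proposition}
\textit{Proof}: \textit{Step 1: A second order equation.} Since $\det(e,e')=1$, we have $e''=-\varkappa(\theta)e$ for a smooth function $\varkappa$. The substitution $q=Z\cdot e$, $q'=Z\cdot e'$ identifies the equation $q''=-\varkappa q+\kappa(\theta,q)$ with the system
\begin{equation}\label{eq:newton}
\frac{\rmd Z}{\rmd\theta}=\kappa(\theta,Z\cdot e)\,Je .
\end{equation}
Write $e(\theta_i)=p_i\nu_i$ and $Je(\theta_i)=p_i'\nu_{3-i}$, and take
\[
\kappa(\theta,q)=\sum_{i=1}^2\hat\chi_i(\theta)f_i(q/p_i)/p_i',
\]
where $\hat\chi_i$ is $\chi_i$ compressed into a short window about $\theta_i$, still with integral $1$. Stretch the windows back to their original length. Then \eqref{eq:newton} converges to \eqref{eq:model}, locally uniformly with all derivatives in $Z$, as the windows shrink. In particular, the point $Z_*=Z(\omega^*)$ of \eqref{eq:newton} tends to $0$.

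Replacing $\kappa$ by $\kappa_a(\theta,q)=\kappa(\theta,q-a\cdot e)$ translates all solutions by $a\in\R^2$. Choose a small disc $\mathcal{A}$ about $0$, and then fix windows so short that the systems given by $\kappa_a$, $a\in\mathcal{A}$, are $\delta/2$-close and $(R-1)Z_*$ lies in the interior of $\mathcal{A}$. The solutions are constant on $\Theta$. So if we use $\kappa_a$ in the first tube and $\kappa_0$ in the second, the gap divided by $\eps$ converges as $\eps\to0$ to
\begin{equation}\label{eq:gap}
\bigl(\ell_0\cdot(a-(R-1)Z_*),\ \ell_\pi\cdot(a-(R-1)Z_*)\bigr).
\end{equation}
By \eqref{eq:ell} this is an invertible affine function of $a$, and its zero lies in the interior of $\mathcal{A}$.

\textit{Step 2: Field lines near a great circle.} Let $w=1-z_1^2-z_2^2$. On the closed unit ball $\operatorname{Re}w\geq0$, and on $S^3$ we have $w=2|y|^2-2\rmi\,x\cdot y$. Consider finite sums
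\[
G(z,W)=\sum_{j\geq1}G_j(z)(1+W)^{-j}
\]
with complex polynomials $G_j$. For $z$ in the ball and $\operatorname{Re}W\geq0$, such a function and each of its derivatives is bounded and tends to zero as $W\to\infty$.

Let $h=1+\eps G(z,w/\eps)$ and write $\bar h=h_1+\rmi h_2$. Since $v=Jx-\rmi Jy$, the orbits of $E_h$ satisfy
\[
\dot y=h_2Jx-h_1Jy,\qquad\dot\theta=h_1+h_2\,\frac{x\cdot y}{|x|^2}.
\]
Put $y=\eps(q\,\mathbf{n}+p\,J\mathbf{n})$. Then $w/\eps=-2\rmi q+O(\eps)$, $h_1=1+O(\eps)$ and $h_2=-\eps\operatorname{Im}G$, and we obtain
\begin{equation}\label{eq:limit}
\frac{\rmd q}{\rmd\theta}=2p+O(\eps),\qquad
\frac{\rmd p}{\rmd\theta}=-2q-\operatorname{Im}G(\mathbf{n}(\theta),-2\rmi q)+O(\eps).
\end{equation}
The errors are $O(\eps)$ in $C^2$ with respect to $(q,p)$ on compact sets. In the coordinates \eqref{eq:tube}, the limit of \eqref{eq:limit} is the system \eqref{eq:newton} for $\kappa_a$, provided that
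\begin{equation}\label{eq:match}
-2\operatorname{Im}G(\mathbf{n}(\theta),-2\rmi q)=(4-\varkappa(\theta))q+\kappa_a(\theta,q).
\end{equation}

We can solve \eqref{eq:match} up to an arbitrarily small $C^2$-error, for $q$ in any compact interval, by a function $G^a$ that depends polynomially on $a$. Indeed, the right hand side can be approximated by polynomials in $a$, $\cos\theta$, $\sin\theta$ and $q$, and $\cos\theta$, $\sin\theta$ are the values of $z_1$, $z_2$ at $\mathbf{n}(\theta)$. It remains to approximate the powers $q^l$. The function $\varpi=(1-2\rmi q)^{-1}$ maps the interval onto a circular arc that avoids $0$ and has connected complement. By Runge's theorem, $q^l/\varpi$ is a uniform limit of polynomials in $\varpi$ on a neighbourhood of this arc. So $q^l$ is a limit, with all derivatives, of polynomials in $\varpi$ without constant term, as required.

\textit{Step 3: Both tubes.} Fix a sufficiently accurate $G^a$, independent of $\eps$, and set
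\[
h_a(z)=1+\eps\,G^a\Bigl(z,\frac{w(z)}{\eps}\Bigr)+R\eps\,G^0\Bigl(\iota^{-1}z,\frac{w(\iota^{-1}z)}{R\eps}\Bigr).
\]
These functions satisfy (a). On the first tube $w\circ\iota^{-1}=2\sin^2\theta+O(\eps)$, and its derivatives in $Z$ are $O(\eps)$. Consider the last summand divided by $\eps$. Its $C^2$-norm in $Z$ is therefore bounded, and it tends to zero for every $\theta\notin\pi\mathbb{Z}$. This summand thus changes \eqref{eq:limit} by a term whose $C^2$-norm in $Z$ tends to zero in $L^1(\rmd\theta)$. By Gronwall's inequality it does not affect the $C^2$-limit of the flow. By \eqref{eq:iota}, the same argument applies to $B_{h_a}$ in the second tube, with the two summands exchanged.

The right hand sides of both systems are bounded independently of $\eps$. For small $\eps$, the fields $E_{h_a}$ and $B_{h_a}$ hence define a $\delta$-pair for each $a\in\mathcal{A}$. Its gap is continuous in $a$. After division by $\eps$ it is so close to \eqref{eq:gap} that it has non-zero winding number along $\partial\mathcal{A}$. These properties persist under perturbations of the family that are small in $C^2(\mathcal{K})$. Every such family therefore has a member with zero gap, and Proposition \ref{prop:pair} gives (b).

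Finally, the $h_a$ are holomorphic on $|z|^2<1+\eps$. We may replace them by their Taylor polynomials of a sufficiently high degree, after increasing $C$ by one. \qed

The set $\mathcal{K}$ is close to two great circles. After a rotation by an element of $SU(2)$ we assume from now on that it contains neither of the points $(\pm1,0)$.

\medskip
\textit{Proof of Theorem \ref{thm:main}}: Take $\eps<1/C$ and apply Proposition \ref{prop:family}(b) to the family $(h_a)$ itself. The resulting polynomial $h$ has no zeros on the closed ball, and $\mathbf{F}_h$ is universal by Section \ref{sec:bateman}. The remaining assertions follow from the formula for $\mathbf{F}_h$ and from \eqref{eq:energy}. \qed

\medskip
\textit{Proof of Theorem \ref{thm:sharp}}: By Proposition \ref{prop:family}(a) and interpolation, $\|h-1\|_{C^{0,\gamma}}=O(\eps^{1-\gamma})$. This proves the first claim.

For the second, identify $z$ with the quaternion $z_1+\mathrm{j}z_2$. Then $E_h/|E_h|$ is the field $z\mapsto z\,b(z)$, where $b=\mathrm{j}\bar h/|h|$. The Lipschitz constant $\epsilon$ of $b$ is small if $\|h-1\|_{C^{0,1}}$ is small. Let $X$ and $Y$ be distinct closed orbits of lengths $l_X$ and $l_Y$, parametrised by arc length. The linking integral of DeTurck and Gluck \cite{dg}, in its left-translation form, reads
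\[
4\pi^2\operatorname{lk}(X,Y)=\iint\bigl(Yb(X)\times Yb(Y)\bigr)\cdot\nabla_Y\bigl((\pi-d)\cot d\bigr)-\iint b(X)\cdot b(Y),
\]
where $d$ is the spherical distance between the two points. The second integral is $(1+O(\epsilon))\,l_Xl_Y$.

Let $\vartheta\in(0,\pi)$ be the angle in $\R^4$ between $\dot Y=Yb(Y)$ and $Y-X$, and let $\vartheta'$ be the angle between $\dot Y$ and $\nabla_Yd$. Then $\cos\vartheta=\cos\vartheta'\cos(d/2)$, so $\sin\vartheta'\leq\sin\vartheta$. In the first integrand we may replace $b(X)$ by $b(X)-b(Y)=O(\epsilon d)$, and the gradient is $O(d^{-2})$. This integrand is therefore $O(\epsilon)\sin\vartheta/|Y-X|$. For a fixed point of $X$, differentiation of $\cos\vartheta$ along $Y$ gives
\[
\dot\vartheta\leq|\ddot Y|-\frac{\sin\vartheta}{|Y-X|}.
\]
Since $Y$ is closed and $|\ddot Y|\leq2$, the integral of $\sin\vartheta/|Y-X|$ over $Y$ is at most $2l_Y$. So the first integral is $O(\epsilon)\,l_Xl_Y$, and $\operatorname{lk}(X,Y)\neq0$ for small $\epsilon$. In particular, no two electric lines form an unlink. \qed

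\medskip
\textit{Proof of Theorem \ref{thm:dense}}: For $-1<r<1$ consider the automorphism of the ball
\[
\psi_r(z)=\Bigl(\frac{z_1-r}{1-rz_1},\frac{\sqrt{1-r^2}\,z_2}{1-rz_1}\Bigr),\qquad\text{and put}\quad
\psi_r^*h=\frac{(1-r^2)^{3/2}}{(1-rz_1)^3}\,h\circ\psi_r .
\]
The map $\psi_r$ fixes $(\pm1,0)$ and has inverse $\psi_{-r}$. The operation $\psi_r^*$ is the pullback of $h\,\rmd z_1\wedge\rmd z_2$. Hence $\psi_r$ maps the electric and magnetic orbits of $\psi_r^*h$ to those of $h$.

(i) Let $g$ be the function to be approximated. We may assume that it is a polynomial. With the family from Proposition \ref{prop:family}, put $H_a=g+(1-r^2)\psi_{-r}^*h_a$. As $r\to1$,
\[
(1-r^2)^{-1}\psi_r^*H_a=h_a+\frac{\sqrt{1-r^2}}{(1-rz_1)^3}\,g\circ\psi_r\longrightarrow h_a\qquad\text{in }C^2(\mathcal{K}).
\]
The Poisson--Szeg\H{o} kernel $(1-r^2)^2|1+rz_1|^{-4}$ has mean $1$ on $S^3$, so
\[
\int_{S^3}|H_a-g|^2=O\Bigl((1-r)^5\int_{S^3}|1+rz_1|^{-6}\Bigr)=O(1-r).
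\]
Fix $r$ close to $1$. The $H_a$ are holomorphic on a common larger ball, so we can replace them by Taylor polynomials of high degree. By Proposition \ref{prop:family}(b), one of these has all coloured links among its closed orbits in $\psi_r(\mathcal{K})$. The claim follows from \eqref{eq:energy}.

(ii) Fix a coloured link. The functions in $\mathcal{S}$ for which it is formed by hyperbolic closed orbits make up an open set $\mathcal{U}$. There are countably many coloured link types, so by Baire's theorem it suffices to show that $\mathcal{U}$ is dense.

With $h$ from the proof of Theorem \ref{thm:main}, the function $\hat h=h\exp(-c(1-z_1)^{-1/2})$ lies in $\mathcal{S}$ for $c>0$. For small $c$ it still has the given link as a set of hyperbolic orbits in $\mathcal{K}$. Given $g\in\mathcal{S}$ and $j\in\mathbb{N}$, put $H=g+(1-r)^l\psi_r^*\hat h\in\mathcal{S}$. The $C^j$-norm of $\psi_r^*\hat h$ grows at most like a power of $(1-r)^{-1}$. For large $l$ we thus have $H\to g$ in $C^j$ as $r\to1$.

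On $\mathcal{K}$ the maps $\psi_{-r}$ have bounded derivatives and take values within $O(\sqrt{1-r})$ of $(1,0)$, where $g$ vanishes to infinite order. Therefore
\[
(1-r)^{-l}\psi_{-r}^*H=\hat h+(1-r)^{-l}\psi_{-r}^*g\longrightarrow\hat h\qquad\text{in }C^1(\mathcal{K}),
\]
and $H\in\mathcal{U}$ for $r$ close to $1$. \qed

\section{Discussion}\label{sec:disc}

The closed lines in Theorem \ref{thm:main} belong to two hyperbolic sets. By structural stability, every Bateman field whose function is $C^1$-close to $h$ on $S^3$ still has all links among its electric lines and all links among its magnetic lines. Each individual coloured link also survives small perturbations, of a size that depends on the link.

To obtain all coloured links at once we imposed two real equations, namely the vanishing of the gap. Some contact between the two families of lines is unavoidable. Suppose that the electric and the magnetic components lie in two fixed disjoint compact subsets of $S^3$. These have disjoint neighbourhoods with finitely generated homology, so the matrices of linking numbers between the two colours have bounded rank. This excludes the split union of sufficiently many Hopf links with one component of each colour. We do not know whether there is a universal field all of whose $C^2$-small perturbations are universal.

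The proof gives no useful bound on the degree of $h$, and it would be interesting to know the smallest degree of a universal polynomial. We also leave open whether the H\"older approximation in Theorem \ref{thm:sharp} is possible for every Bateman field of Hopf type in place of the Hopfion.

\end{document}
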